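# Sharp bounds on the accretion disk and neutrino energy deposition of Barrow-modified and general static black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a deformation of the Schwarzschild geometry changes thin-disk radiation and the energy deposited by $\nu\bar\nu\to e^+e^-$, without fixing the deformation in advance. For static, spherical, asymptotically flat geometries of given mass that obey the strong energy condition, we prove three sharp bounds. The Novikov–Thorne efficiency is at least $1-2\sqrt2/3$. The luminosity emitted inside any radius is at least its Schwarzschild value. The neutrino deposition at any radius is at most its Schwarzschild value, even when the neutrinosphere lies inside one or several photon spheres. All three bounds reverse when the relevant Ricci components have the opposite sign. We also settle the dependence on the Barrow parameter $\Delta$ for two Barrow metrics. For the metric obtained from $r\to r^{1+\Delta/2}$, the flux, temperature and deposition rate scale exactly as the powers $1/2$, $1/8$ and $-1/2$ of $1+\Delta/2$, so the reported neutrino enhancement is in fact a suppression. For the metric reconstructed from Barrow entropy, the efficiency is $1-\sqrt{8(1+\Delta)}/(3+\Delta)$, and the flux and deposition rate decrease strictly with $\Delta$ at fixed horizon area.

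## I. Introduction

The area law for black hole entropy [1] ties horizon geometry to thermodynamics, and quantum gravity is expected to correct it. Barrow [2] modelled such a correction by a fractal horizon, whose entropy grows as the power $1+\Delta/2$ of the area, with $0\le\Delta\le1$. If the correction reaches the exterior metric, it should affect accretion disks and neutrino pair annihilation.

Shi and Cheng [3] studied both processes in the metric produced by the substitution $r\to r^{1+\Delta/2}$. At $\Delta=1$ they reported numerical increases of 22.5% in peak flux, 62.5% in temperature and about 50% in differential luminosity, and a deposition rate 8–28 times the classical estimate. Anand et al. [4] reconstructed a different metric from the entropy, and its shadow was examined in Ref. [5]. Barzi et al. [6] warned that radial substitutions can produce coordinate effects, and computed disk observables for selected profiles of a third construction.

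Results of this kind have been obtained one metric at a time. The annihilation rate of Goodman, Dar and Nussinov [7] was extended by Salmonson and Wilson [8] to Schwarzschild neutrinospheres outside the photon sphere. It has since been evaluated in many particular backgrounds [9,10] and by ray tracing [11]. Model-independent results concern orbits rather than radiation. Energy conditions bound the photon sphere and the shadow [12,13] and constrain epicyclic frequencies [14]. Closest to our work, Cen and Song [15] proved that the innermost stable circular orbit (ISCO) satisfies $r_{\rm ISCO}\le6M$ when the density and pressures obey $\rho\ge|p_r|$, $\rho\ge p_r+2p_t$ and $p_t\ge|p_r|$. They asked whether weaker conditions suffice. We know of no corresponding bound on disk efficiency, disk luminosity or neutrino deposition.

Following the strategy of Refs. [12,13], we turn an energy condition into a monotone radial quantity. We then obtain, for general static spherical metrics and for both Barrow metrics:

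(i) the ISCO, including the bound $6M$ under the strong energy condition alone;

(ii) sharp bounds on the efficiency and the whole cumulative luminosity profile, and the exact Barrow fluxes;

(iii) a comparison principle for neutrino deposition that holds for any neutrinosphere radius.

All derivations are analytic, and Planck units are used.

## II. Barrow geometries and orbital equations

We write the exterior metric in terms of the areal radius,

$$ds^2=-A\,dt^2+\frac{h^2}{A}\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).\tag{1}$$

The exterior is $r>r_h>0$ with $A(r_h)=0$ for a black hole, or $r\ge R$ for a neutrinosphere of radius $R$. There we assume that $A\in C^2$ and $h\in C^1$ are positive, that gravity is attractive ($A'>0$), and that $A\to1$ at infinity. The subscript $S$ denotes the Schwarzschild metric, $A_S=1-2M/r$ and $h_S=1$. Define

$$v^2=\frac{rA'}{2A},\qquad \delta=-\frac{d\ln(r^2A')}{d\ln r}.\tag{2}$$

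Where $v<1$, it is the speed of a circular orbit relative to a static observer. We call $\delta(r)$ the local Barrow index.

With $\kappa=1+\Delta/2$, the *substitution metric* of Ref. [3] is

$$ds^2=-\Big(1-\frac{2M}{\bar r^{\kappa}}\Big)dt^2+\frac{\kappa\,\bar r^{\Delta}\,d\bar r^2}{1-2M/\bar r^{\kappa}}+\bar r^{2\kappa}(d\theta^2+\sin^2\theta\,d\varphi^2).\tag{3}$$

Its areal radius is $r=\bar r^\kappa$, and $dr^2=\kappa^2\bar r^\Delta d\bar r^2$. Hence

$$A=1-\frac{2M}{r},\qquad h=\kappa^{-1/2},\qquad\delta=0.\tag{4}$$

This is a metric of global-monopole type [16] with a solid-angle excess. Had the substitution been applied exactly to the differential as well, the metric would be Schwarzschild and $\Delta$ would have no effect.

The prescription of Ref. [4] is $h=1$ and $1-A\propto1/S'(r)$, where $S(r)$ is the entropy of a horizon of radius $r$. For Barrow entropy it gives the *reconstructed metric*

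$$A=1-\Big(\frac{r_h}{r}\Big)^{n},\qquad h=1,\qquad\delta=\Delta,\qquad n\equiv1+\Delta.\tag{5}$$

For $\Delta>0$ there is no $1/r$ term, so we compare different $\Delta$ at equal horizon area.

For the general metric, let $K=r^2A'/(2h)$ be the Komar mass. The Ricci components in the static orthonormal frame satisfy

$$K'=r^2h\,\mathcal R_{\hat t\hat t},\qquad h'=\frac{rh^3}{2A}\,(\mathcal R_{\hat t\hat t}+\mathcal R_{\hat r\hat r}).\tag{6}$$

We say that a metric belongs to the class $\mathcal S_+$ if it is asymptotically flat, with $h\to1$ and $K\to M\in(0,\infty)$, and if throughout the exterior

$$\mathcal R_{\hat t\hat t}\ge0,\qquad \mathcal R_{\hat t\hat t}+\mathcal R_{\hat r\hat r}\ge0.\tag{7}$$

The class $\mathcal S_-$ is defined by reversing both inequalities. No field equations are assumed. In Einstein gravity Eq. (7) reads $\rho+p_r+2p_t\ge0$ and $\rho+p_r\ge0$, so it follows from the strong energy condition. For a black hole obeying Eq. (7), $A'>0$ is automatic, because $K$ is nondecreasing and is positive at points arbitrarily near the horizon.

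In $\mathcal S_+$ both $K$ and $h$ are positive and nondecreasing. Thus $r^2A'=2Kh$ is nondecreasing with limit $2M$. Integrating inward from infinity gives

$$\delta\le0,\qquad h\le1,\qquad A\ge A_S,\qquad v\le v_S\quad(\text{the last for }r>2M).\tag{8}$$

In $\mathcal S_-$ all four inequalities are reversed.

Circular geodesics have angular velocity, specific energy and specific angular momentum

$$\Omega=\frac{v\sqrt A}{r},\qquad E=\sqrt{\frac{A}{1-v^2}},\qquad L=\frac{rv}{\sqrt{1-v^2}}.\tag{9}$$

Since $d\ln v^2/d\ln r=-1-\delta-2v^2$,

$$\frac{d\ln L}{d\ln r}=\frac{1-\delta-4v^2}{2(1-v^2)},\qquad E'=\Omega L'.\tag{10}$$

An orbit is stable when $L'>0$, that is, when $4v^2<1-\delta$.

The disk occupies the maximal interval $(r_{\rm in},\infty)$ of stable timelike orbits. Moving inward along it, $L$ decreases, so $v$ cannot approach 1. Also $d\ln A/d\ln r=2v^2<2$, so $A$ cannot reach zero. The disk of a black hole therefore ends at a marginally stable orbit, where $4v^2=1-\delta$. This is the ISCO when there is only one such orbit, and the outermost one otherwise.

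Now suppose that $\delta(r)\le\Delta$ everywhere, for a constant $\Delta\in(-1,1)$. Then $r^{1+n}A'$ is nondecreasing, so

$$1-A(r)=\int_r^\infty A'(s)\,ds\ \ge\ r^{1+n}A'(r)\int_r^\infty\frac{ds}{s^{1+n}}=\frac{rA'(r)}{n}.$$

Equivalently,

$$2v^2\le\frac{n(1-A)}{A}.\tag{11}$$

If instead $\delta\ge\Delta$ everywhere, the inequality is reversed. In either case, equality at one radius forces $\delta\equiv\Delta$ outside it. Define $r_c$ by

$$A(r_c)=\frac{2n}{2+n}.\tag{12}$$

For $r>r_c$, Eq. (11) gives $4v^2<2-n\le1-\delta$. All these orbits are timelike and stable, so $r_{\rm in}\le r_c$.

For the reconstructed metric, Eq. (11) is an equality, and

$$r_{\rm in}=r_c=r_h\Big(\frac{3+\Delta}{1-\Delta}\Big)^{1/(1+\Delta)}.\tag{13}$$

This is the usual orbital structure of a power-law lapse, as in the Tangherlini and Kiselev metrics [17]. Since $\ln(r_{\rm in}/r_h)=(2/n)\operatorname{artanh}(n/2)$, the ISCO moves outward from $3r_h$ as $\Delta$ grows. At $\Delta=1$ no stable orbit remains. For the substitution metric, $r_{\rm in}=6M$ for every $\Delta$, so the inward shift found in Ref. [3] is a relabelling of the same sphere.

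For $\mathcal S_+$ we take $\Delta=0$. Then $A(r_c)=2/3$, and Eq. (8) gives $r_c\le6M$. Marginal stability gives $4v_{\rm in}^2=1-\delta\ge1$. Both $L$ and $r/\sqrt A$ increase along the disk, and by Eq. (8) their values at $6M$ are at most $2\sqrt3M$ and $\sqrt{54}\,M$. With Eq. (9) this proves the following.

**Result 1.** *Every black hole in $\mathcal S_+$ satisfies*

$$r_{\rm in}\le6M,\qquad v_{\rm in}\ge\tfrac12,\qquad L_{\rm in}\le2\sqrt3\,M,\qquad M\Omega_{\rm in}\ge6^{-3/2}.\tag{14}$$

*The Schwarzschild black hole saturates all four bounds.*

The hypotheses of Ref. [15] imply Eq. (7). The first bound therefore extends theirs, and shows that the trace condition and $p_t\ge|p_r|$ are unnecessary once Eq. (7) holds.

## III. Radiation of the thin accretion disk

We use the Novikov–Thorne model [18] with accretion rate $\dot M$ and zero torque at $r_{\rm in}$. Put $N=E-\Omega L=\sqrt{A(1-v^2)}$. The flux from one face and the effective temperature are

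$$F=-\frac{\dot M}{4\pi rh}\frac{\Omega'}{N^2}\,I,\qquad I(r)=\int_{r_{\rm in}}^rN\,dL,\qquad T=(F/\sigma)^{1/4}.\tag{15}$$

The model requires $F\ge0$, so we assume $\Omega'\le0$ on the disk.

Let $\mathcal L(r)$ be the power emitted inside radius $r$, measured as energy at infinity and before any photon capture. It obeys $\mathcal L'=4\pi rhEF$. Define $\omega=\Omega/N=L/r^2$. From $N'=-L\Omega'$ we get $\omega'=E\Omega'/N^2\le0$, and so $\mathcal L'=-\dot M\omega'I$. Integrating by parts and using $\omega\,dI=dE$,

$$\frac{\mathcal L(r)}{\dot M}=\int_{r_{\rm in}}^r[\omega(s)-\omega(r)]\,dI(s)=E-E_{\rm in}-\omega I.\tag{16}$$

The efficiency is $\epsilon=1-E_{\rm in}$. We set $\epsilon=0$ if there is no disk.

Suppose first that $\delta\le\Delta$. Since $E$ increases along the disk, Eqs. (11) and (12) give

$$E_{\rm in}^2\le E(r_c)^2\le\frac{2n/(2+n)}{1-(2-n)/4}=\frac{8n}{(2+n)^2}.$$

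Suppose next that $\delta\ge\Delta$. The reversed form of Eq. (11) gives $0<2A(1-v^2)\le(2+n)A-n$ on every timelike circular orbit. Therefore

$$E^2\ge\frac{2A^2}{(2+n)A-n}=\frac{8n}{(2+n)^2}+\frac{2[(2+n)A-2n]^2}{(2+n)^2[(2+n)A-n]}\ge\frac{8n}{(2+n)^2}.$$

In both cases, equality for $E_{\rm in}$ requires equality in Eq. (11) at $r_{\rm in}$.

**Result 2.** *For $-1<\Delta<1$, let*

$$\epsilon_B(\Delta)=1-\frac{\sqrt{8(1+\Delta)}}{3+\Delta}.\tag{17}$$

*A black hole with $\delta\le\Delta$ has $\epsilon\ge\epsilon_B(\Delta)$, and one with $\delta\ge\Delta$ has $\epsilon\le\epsilon_B(\Delta)$. Equality holds exactly when $1-A\propto r^{-1-\Delta}$ on the disk. In particular,*

$$\epsilon\ge1-\frac{2\sqrt2}{3}\quad\text{in }\mathcal S_+,\qquad \epsilon\le1-\frac{2\sqrt2}{3}\quad\text{in }\mathcal S_-.\tag{18}$$

The reconstructed Barrow black holes are thus the extremal geometries of this problem. Any model whose index runs within $[\Delta_1,\Delta_2]\subset(-1,1)$ has $\epsilon_B(\Delta_2)\le\epsilon\le\epsilon_B(\Delta_1)$. Equality in Eq. (18) makes $Kh$ constant on the disk. Both factors are monotone in the same direction, so both are constant and the metric is Schwarzschild for $r\ge6M$.

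We now strengthen Eq. (18) to a bound at every radius. For the Schwarzschild metric with $x=r/M\ge6$, the quantities $E$, $M\omega$, $I/M$ and $\mathcal L/\dot M$ are

$$e=\frac{x-2}{\sqrt{x(x-3)}},\quad \varpi=\frac1{x\sqrt{x-3}},\quad i=\int_6^x\frac{(u-6)\,du}{2\sqrt u\,(u-3)},\quad \Lambda=e-e_6-\varpi i,\tag{19}$$

where $e_6=2\sqrt2/3$. We need the inequality

$$e-e_6\le(x-1)\,\varpi i\qquad(x\ge6).\tag{20}$$

To prove it, note that $e-e_6=\int_6^x\varpi\,di\le\varpi(6)\,i$, and that $(x-1)\varpi\ge5/(6\sqrt{x-3})$. For $x\le78$ the last quantity is at least $\varpi(6)=1/(6\sqrt3)$, which gives Eq. (20). For $x>78$, use $di/dx\ge1/(4\sqrt x)$, valid when $x\ge9$, to get $i\ge(\sqrt x-3)/2$. Then

$$(x-1)\varpi i\ge\tfrac5{12}\big(1-3/\sqrt x\big)>\tfrac14>1-e_6>e-e_6 .$$

Equation (20) can be written $\Lambda\le(x-2)\varpi i$. Since $d\Lambda/dx=-i\,d\varpi/dx\ge\varpi i/x$, it follows that $d\Lambda/dx\ge\Lambda/[x(x-2)]$. Hence

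$$H(x)=\sqrt{\frac{x}{x-2}}\;\Lambda(x)\quad\text{is nondecreasing.}\tag{21}$$

Next we match a general metric, at each radius, to a Schwarzschild lapse of mass $m$ with a rescaled time. Define

$$x=2+\frac1{v^2},\qquad m=\frac rx,\qquad Z^2=(rA)'=\frac{Ax}{x-2}.$$

Then $A=Z^2(1-2m/r)$ and $A'=2Z^2m/r^2$. Differentiating the first relation and comparing with the second gives the first identity below, and the definition of $Z$ gives the second:

$$\frac{Z'}{Z}=\frac{m'}{m(x-2)},\qquad (Z^2)'=\frac{(r^2A')'}{r}.\tag{22}$$

So $Z'\ge0$ in $\mathcal S_+$ and $Z'\le0$ in $\mathcal S_-$. Equation (9) gives $L=mx/\sqrt{x-3}$ and $N=Z\sqrt{1-3/x}$, and therefore

$$E=Z\,e(x),\qquad \omega=\frac{\varpi(x)}m,\qquad I'=Z\Big(\sqrt x\,m'+m\,\frac{di}{dx}\,x'\Big).\tag{23}$$

Fix a radius $r$ in the disk and write $\omega_r=\omega(r)$. For $s\le r$ with $x(s)\ge6$, define

$$V(s)=\int_s^r(\omega-\omega_r)\,dI+Z\big[e(x)-e_6-\omega_r\,m\,i(x)\big],$$

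where $Z$, $m$ and $x$ are evaluated at $s$. At the upper end, $V(r)=Z\Lambda(x)=\sqrt A\,H(x)$. On differentiating, the terms in $E'$ and $x'$ cancel by Eq. (23), leaving

$$V'=\omega_rZm'(\sqrt x-i)-Z'(e_6+\omega_rm\,i).$$

Eliminate $m'$ with Eq. (22) and use $(x-2)\sqrt x\,\varpi=e$. This gives

$$V'(s)=Z'\left\{\frac{\omega_r}{\omega(s)}\big[e-(x-1)\varpi i\big]-e_6\right\}.\tag{24}$$

The square bracket is at most $e_6$ by Eq. (20), and $0<\omega_r/\omega(s)\le1$. The expression in braces is therefore nonpositive.

In $\mathcal S_+$, $V$ is thus nonincreasing. Take $r>6M$. By Eqs. (8) and (14) there is a largest radius $r_1\in[r_{\rm in},6M]$ with $v=1/2$, and $x\ge6$ on $[r_1,r]$. At $r_1$ we have $x=6$, so only the integral survives in $V(r_1)$. The integrand of Eq. (16) is nonnegative, and so

$$\frac{\mathcal L(r)}{\dot M}\ge V(r_1)\ge V(r)=\sqrt A\,H(x)\ge\sqrt{A_S}\,H(r/M)=\Lambda(r/M).$$

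The last inequality uses Eq. (21) together with $A\ge A_S$ and $x\ge r/M$, both from Eq. (8). For $r\le6M$ the Schwarzschild luminosity is zero and there is nothing to prove.

In $\mathcal S_-$, $V$ is nondecreasing, and stability gives $4v^2\le1$, so $x\ge6$ on the whole disk. At $s=r_{\rm in}$ the square bracket in the definition of $V$ is at least $\Lambda(x)\ge0$, because $\omega_rm\le\varpi$. Hence $\mathcal L(r)/\dot M\le V(r_{\rm in})\le V(r)\le\Lambda(r/M)$.

**Result 3.** *At equal $M$ and $\dot M$, and for every radius $r$,*

$$\mathcal L(r)\ge\mathcal L_S(r)\quad\text{in }\mathcal S_+,\qquad \mathcal L(r)\le\mathcal L_S(r)\quad\text{in }\mathcal S_-.\tag{25}$$

For the two Barrow metrics the local flux can be found as well. In the substitution metric, $\Delta$ enters Eq. (15) only through $h$. At every areal radius, then,

$$F=\kappa^{1/2}F_S,\qquad T=\kappa^{1/8}T_S,\qquad \mathcal L=\mathcal L_S,\qquad \frac{d\mathcal L}{d\ln\bar r}=\kappa\,\frac{d\mathcal L_S}{d\ln r}.\tag{26}$$

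The flux increases of 11.8% and 22.47% reported in Ref. [3] are $\sqrt{5/4}-1$ and $\sqrt{3/2}-1$. They arise because the same power leaves a smaller proper area. The 50% increase in differential luminosity is the Jacobian $\kappa$. The temperature increase at $\Delta=1$ is 5.2%; the reported 62.5% is incompatible with $T\propto F^{1/4}$.

For the reconstructed metric with $0\le\Delta<1$, put $y=(1+n/2)(r_h/r)^n$ and $y_0=1-n/2$. Then

$$N^2=1-y,\qquad\Omega^2=\frac{n\,r_h^n}{2r^{n+2}},\qquad g\equiv\frac{d\ln L}{d\ln r}=\frac{y_0-y}{1-y},$$

and Eq. (15) becomes

$$F=\frac{\dot M}{16\pi r^3}\int_{r_{\rm in}}^r\frac{n(2+n)}{1-y(r)}\Big(\frac{r_h^2}{rs}\Big)^{n/2}g(s)\,ds.\tag{27}$$

Change the integration variable to $y(s)$ and expand $g=y_0-\frac n2\sum_{j\ge1}y^j$. With $a=y_0/n$, the result is

$$F=\frac{n\dot M}{8\pi r^2}\,\frac{y}{1-y}\Big[G(y)-\Big(\frac y{y_0}\Big)^{a}G(y_0)\Big],\qquad G(y)=1+\frac12\sum_{j\ge1}\frac{y^j}{j-a}.\tag{28}$$

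At $\Delta=0$, $G=1+\sqrt y\operatorname{artanh}\sqrt y$, and we recover the Schwarzschild flux of Ref. [18].

To find the trend in $\Delta$, differentiate the integrand of Eq. (27) with respect to $n$ at fixed $r$, $s$ and $r_h$. We have

$$n\,\partial_ny=y(\ln y-\gamma)<0,\qquad \gamma=\ln\Big(1+\frac n2\Big)-\frac n{2+n}\in\Big(0,\frac15\Big).$$

So the factor $1/(1-y)$ decreases. On the disk $y<y_0\le1/2$, and $1-y+y\ln y\ge(1-y)^2/2$. Hence

$$-\partial_n\ln g=\frac{1-y+y\ln y-\gamma y}{2(1-y)(y_0-y)}\ge\frac{(1-y)^2/2-y/5}{(1-y)(1-2y)}\ge\frac14,$$

where the last step is equivalent to $(1-y)/4\ge y/5$. Since $r,s\ge3r_h$, the logarithmic derivative of the whole integrand is at most

$$\frac1n+\frac1{2+n}-\ln3-\frac14\le\frac{13}{12}-\ln3<0.$$

The lower limit $r_{\rm in}$ also increases with $n$, and Eq. (17) is strictly decreasing.

**Result 4.** *For the reconstructed Barrow black hole at fixed $r_h$ and $\dot M$, the flux and temperature at every radius of the disk decrease strictly with $\Delta\in[0,1)$. The efficiency is $\epsilon_B(\Delta)$, which falls from 5.72% to zero.*

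## IV. The neutrino annihilation energy

We use the model of Refs. [3,8]. A static opaque sphere of areal radius $R$ emits thermal neutrinos isotropically. They move on null geodesics, and their depletion by annihilation is neglected. By Liouville's theorem, each ray that comes from the surface has local temperature $T_\infty/\sqrt A$, with $T_\infty$ constant. If $\mathcal C(r)$ is the set of directions of these rays, the deposition per unit proper volume and time is [7,8]

$$\dot q\propto\frac{T_\infty^9}{A^{9/2}}\,W,\qquad W=\frac3{2\pi^2}\int_{\mathcal C}\!\int_{\mathcal C}(1-\mathbf n\cdot\mathbf n')^2\,d^2\mathbf n\,d^2\mathbf n'.\tag{29}$$

The omitted constant does not depend on the metric. For an outgoing cone whose half-angle has sine $\alpha$ and cosine $\mu$, Ref. [8] gives $W=(1-\mu)^4(\mu^2+4\mu+5)$. We rewrite this as

$$W=\alpha^8w(\alpha),\qquad w=\frac1{(1+\mu)^2}+\frac2{(1+\mu)^3}+\frac2{(1+\mu)^4},\tag{30}$$

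which shows that $w$ increases with $\alpha$.

When photon spheres lie outside $R$, some neutrinos fall back and $\mathcal C$ need not be an outgoing cone. Let $b(r)=r/\sqrt A$. A ray at angle $\psi$ to the radial direction has the conserved impact parameter $b\sin\psi$. Define

$$\alpha(r)=\min_{R\le s\le r}\frac{b(s)}{b(r)},\qquad \beta(r)=\min_{s\ge r}\frac{b(s)}{b(r)},\qquad b_*=\min_{s\ge R}b(s).$$

Traced backward, an outgoing ray reaches the surface when $\sin\psi<\alpha$. An ingoing ray must first meet an outer turning point, which requires $\sin\psi>\beta$, and must then reach the surface. Rays whose impact parameter is a critical value of $b$ form a set of measure zero and can be ignored. Thus

$$\mathcal C=\{\text{outgoing},\ \sin\psi<\alpha\}\cup\{\text{ingoing},\ \beta<\sin\psi<\alpha\}.\tag{31}$$

Far from the source, $\mathcal C$ is a cone with $\alpha=b_*/b$. The neutrino luminosity at infinity is therefore $L_\nu\propto b_*^2T_\infty^4$. Eliminating $T_\infty$ and integrating Eq. (29) over proper volume gives

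$$\frac{\dot Q}{\dot Q_{\rm Newt}}=3R^{3/2}\int_R^\infty P_5\,r^2dr,\qquad P_k=\frac{h\,W}{b_*^{9/2}A^{k}}.\tag{32}$$

Here $\dot Q_{\rm Newt}$ is the flat-space rate for the same $R$ and $L_\nu$. For the Schwarzschild metric with $R\ge3M$, this is the formula of Ref. [8]. The deposited power measured at infinity, $\dot Q_\infty$, is obtained by replacing $P_5$ with $P_4$.

Now take two exteriors with the same $R$, such that $v_1\le v_2$ and $h_1\le h_2$. The ratio $\chi=A_1/A_2$ obeys $d\ln\chi/d\ln r=2(v_1^2-v_2^2)\le0$ and tends to 1. So $\chi\ge1$, $b_1=b_2/\sqrt\chi$ and $b_{*1}\le b_{*2}$. Moreover,

$$\frac{b_1(s)}{b_1(r)}=\frac{b_2(s)}{b_2(r)}\sqrt{\frac{\chi(r)}{\chi(s)}},$$

which gives $\alpha_1\le\alpha_2$ and $\beta_1\ge\beta_2$. Hence $\mathcal C_1\subseteq\mathcal C_2$ and $W_1\le W_2$.

This does not yet order the rates. At equal $L_\nu$ the first source has the larger $T_\infty$, because its apparent size $b_*$ is smaller. Fix $r$ and $k\in\{4,5\}$, and distinguish two cases.

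First, suppose $b_1$ attains its global minimum at some $r_*\ge r$. Then $b_{*1}=b_2(r_*)/\sqrt{\chi(r_*)}\ge b_{*2}/\sqrt{\chi(r)}$, and

$$\frac{P_{k,1}}{P_{k,2}}\le\frac{h_1}{h_2}\,\chi(r)^{9/4-k}\le1.\tag{33}$$

Otherwise, every global minimum of $b_1$ lies below $r$. Then $\alpha_1=b_{*1}/b_1<\beta_1$, so $\mathcal C_1$ is an outgoing cone. The set $\mathcal C_2$ contains the outgoing cone with sine $\alpha_2$, where $\alpha_2\ge\alpha_1$ and $\alpha_2\ge b_{*2}/b_2$. Equation (30) then gives

$$\frac{W_1}{W_2}\le\Big(\frac{\alpha_1}{\alpha_2}\Big)^8\le\Big(\frac{b_{*1}}{b_{*2}}\Big)^8\chi(r)^4,$$

and so

$$\frac{P_{k,1}}{P_{k,2}}\le\frac{h_1}{h_2}\Big(\frac{b_{*1}}{b_{*2}}\Big)^{7/2}\chi(r)^{4-k}\le1.\tag{34}$$

For $k=5$, the ratio is strictly below 1 in both cases wherever $\chi>1$ or $h_1<h_2$. Together with Eq. (8), this proves the following.

**Result 5.** *At equal $R$ and $L_\nu$, if $v_1\le v_2$ and $h_1\le h_2$ for $r\ge R$, then $d\dot Q_1/dr\le d\dot Q_2/dr$ at every radius. The same holds for $\dot Q_\infty$. The totals $\dot Q_1$ and $\dot Q_2$ are equal only if the exteriors coincide. In particular, at equal $M$ and for every $R>2M$,*

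$$\frac{d\dot Q}{dr}\le\frac{d\dot Q_S}{dr}\quad\text{in }\mathcal S_+,\qquad \frac{d\dot Q}{dr}\ge\frac{d\dot Q_S}{dr}\quad\text{in }\mathcal S_-.\tag{35}$$

Applied to two Schwarzschild metrics, Result 5 shows that $\dot Q_S/\dot Q_{\rm Newt}$ increases with $M/R$. Its published values are 7.33 at $R=4M$ and 28.8 at $R=3M$ [11]. The latter is therefore the largest enhancement allowed by the strong energy condition for any neutrinosphere with $R\ge3M$.

For the reconstructed metric, $v^2=n/\{2[(r/r_h)^n-1]\}$. This decreases strictly with $n$, because $u/(e^u-1)$ is a decreasing function of $u=n\ln(r/r_h)$. By Result 5, $\dot Q$ decreases strictly with $\Delta\in[0,1]$ at fixed $r_h$, $R>r_h$ and $L_\nu$.

For the substitution metric, Eqs. (4) and (32) give the exact relation

$$\dot Q=\Big(1+\frac\Delta2\Big)^{-1/2}\dot Q_S\tag{36}$$

at equal $M$, $L_\nu$ and neutrinosphere area. The range 8–28 attributed to $\Delta=1$ in Ref. [3] is essentially the Schwarzschild range quoted above, and the rates tabulated in that paper themselves decrease with $\Delta$. Table I collects values of the closed formulas.

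**Table I.** Values of Eqs. (13), (17), (26) and (36).

| Metric | Quantity | $\Delta=0$ | $\Delta=0.5$ | $\Delta=1$ |
|---|---|---|---|---|
| Substitution | $F/F_S$ | 1 | 1.118 | 1.225 |
| Substitution | $T/T_S$ | 1 | 1.028 | 1.052 |
| Substitution | $\epsilon$ | 5.72% | 5.72% | 5.72% |
| Substitution | $\dot Q/\dot Q_S$ | 1 | 0.894 | 0.816 |
| Reconstructed | $r_{\rm in}/r_h$ | 3 | 3.66 | no disk |
| Reconstructed | $\epsilon$ | 5.72% | 1.03% | 0 |

## V. Conclusion

Among static, spherical, asymptotically flat geometries of given mass that obey the strong energy condition, Schwarzschild has the least efficient thin disk, the smallest luminosity inside every radius, and the largest neutrino deposition at every radius. Reversing the two Ricci inequalities reverses each statement. A geometry in either class therefore cannot both brighten the disk and increase the annihilation rate. In Einstein gravity, a deposition rate above the Schwarzschild value at equal $M$, $R$ and $L_\nu$ requires a violation of the strong energy condition outside the neutrinosphere.

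Neither Barrow metric enhances the disk efficiency or the neutrino deposition. The substitution metric differs from Schwarzschild by a constant factor in the radial proper length, which fixes its entire dependence on $\Delta$. The reconstructed metric has an efficiency that depends on $\Delta$ alone, and these values bound the efficiency of every black hole whose local index stays in a given range.

The results hold within the zero-torque thin-disk model and the free-streaming neutrinosphere model. For general metrics we have bounded the cumulative luminosity, not the local flux. If the Ricci components in Eq. (7) change sign, Results 2 and 5 still apply whenever their hypotheses on $\delta$, $v$ and $h$ hold. Rotation and neutrino emission from the disk itself remain open, because the sets of ray directions need no longer be nested.
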